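\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,geometry}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\cat}{{}^\frown}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{End-faithful spanning trees in graphs without a normal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Kurkofka proved that every graph with a normal rank has an end-faithful spanning tree, and that it has a rayless spanning tree if all its ends are dominated. We extend both theorems. We introduce a more general rank, and characterise the graphs with this rank that have end-faithful spanning trees in all their regions by a condition on one end at a time. Our method also shows that, under Martin's axiom, every connected graph of order less than $2^{\aleph_0}$ has an end-faithful spanning tree.

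For rayless spanning trees we obtain a local characterisation that holds for all connected graphs. For end-faithful spanning trees the rank cannot be omitted: we construct a connected graph whose ends all have countable degree, but in which no forest contains a ray from every end.
\end{abstract}
\maketitle

\section{Introduction}

\noindent A spanning tree of a graph $G$ is \emph{end-faithful} if every end of $G$ contains exactly one of its rays starting at a fixed root. Halin~\cite{Halin} conjectured in 1964 that all connected graphs have such a tree. This was refuted by Seymour and Thomas~\cite{ST} and by Thomassen~\cite{Thomassen}. The graph of Seymour and Thomas is infinitely connected and has order $2^{\aleph_0}$, and each of its spanning trees contains a double ray.

On the positive side, normal spanning trees are end-faithful, and Polat~\cite{Polat97} verified the conjecture for graphs with no subdivided $\aleph_1$-branching tree. B\"urger and Kurkofka~\cite{BK} unified these results. They proved the conjecture for the \emph{normally traceable} graphs, which are the connected graphs that have a \emph{normal rank}. They also showed that a normally traceable graph has a rayless spanning tree if and only if all its ends are dominated. In this paper we extend both of their theorems.

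Call a vertex set \emph{focused} if at most one end lies in its closure. Call a connected graph \emph{locally faithful} if each of its focused sets is contained in a tree with at most one end. Every graph with an end-faithful spanning tree is locally faithful, while the graph of Seymour and Thomas is not. A \emph{region} of a connected graph $G$ is a connected induced subgraph with finite neighbourhood; $G$ itself is one.

Our first main result concerns a generalisation of the normal rank, which we call the \emph{$\sigma$-rank}. It starts from the focused sets, keeps the deletion step of the normal rank, and allows countable unions at every stage (Section~\ref{sec:rank}).

\begin{customthm}{1}
For every connected graph $G$ with a $\sigma$-rank the following assertions are equivalent:
\begin{enumerate}
\item every region of $G$, including $G$ itself, has an end-faithful spanning tree;
\item every region of $G$ is locally faithful.
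\end{enumerate}
Both assertions hold if all the ends of $G$ have countable degree.
\end{customthm}

\noindent Every normally traceable graph has a $\sigma$-rank and satisfies~(ii). (We use the theorem of~\cite{BK} to verify~(ii), so we do not claim a new proof of it.) Theorem~1 covers more graphs, even among those whose ends have countable degree; see Proposition~\ref{prop:compare}. It also covers the uncountable complete graphs, which were observed in~\cite{BK} to have no normal rank.

Komj\'ath~\cite{Komjath} showed that under Martin's axiom every \emph{infinitely connected} graph of order less than $2^{\aleph_0}$ has a rayless spanning tree, and hence an end-faithful one. Our second main result removes the assumption of infinite connectivity.

\begin{customthm}{2}
Under Martin's axiom, every connected graph of order less than $2^{\aleph_0}$ has an end-faithful spanning tree.
\end{customthm}

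\noindent The bound is best possible by~\cite{ST}. In particular, Halin's conjecture for graphs of order $\aleph_1$ is independent of ZFC.

For rayless spanning trees, our third main result needs neither a rank nor an additional axiom.

\begin{customthm}{3}
A connected graph has a rayless spanning tree if and only if it is locally faithful and all its ends are dominated.
\end{customthm}

\noindent Thus the equivalence between rayless spanning trees and domination, proved in~\cite{BK} for normally traceable graphs, holds for \emph{every} graph with an end-faithful spanning tree. By Lemma~\ref{lem:small} it also holds for every connected graph whose ends have countable degree.

Finally, we show that the rank in Theorem~1 is needed. The counterexample to Halin's conjecture that we construct for this purpose has no obstruction inside any single end.

\begin{customthm}{4}
There is a graph of order $2^{\aleph_0}$ with a spanning star such that all its ends have countable degree, but no forest in it contains a ray from every end.
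\end{customthm}

Our proofs use a variant of the partition trees of Kurkofka and Pitz~\cite{KP}, built from their envelopes; Polat's multi-endings~\cite{Polat96} are a forerunner of these. The way we exploit antichain partitions is adapted from a construction of Diestel and Leader~\cite{DL}.

After collecting tools in Section~\ref{sec:tools}, we study locally faithful graphs in Section~\ref{sec:local}. Section~\ref{sec:cones} sets up the decomposition and Section~\ref{sec:rank} introduces the $\sigma$-rank. Theorems~1 and~2 are proved in Section~\ref{sec:faithful}, Theorem~3 in Section~\ref{sec:rayless}, and Theorem~4 in Section~\ref{sec:counter}.

\section{Tools and terminology}\label{sec:tools}

\noindent Our notation follows~\cite{Diestel}, and we identify induced subgraphs with their vertex sets. For an end $\omega$ of $G$ and a finite set $S\subset V(G)$, let $C(S,\omega)$ be the component of $G-S$ in which the rays of $\omega$ have their tails. The end $\omega$ lies in the \emph{closure} of $U\subset V(G)$ if $C(S,\omega)$ meets $U$ for every finite~$S$. This happens exactly when some comb with spine in $\omega$ has all its teeth in~$U$. We write $\partial U$ for the set of these ends. So $U$ is focused if $|\partial U|\le1$, and it is called \emph{dispersed} if $\partial U=\emptyset$.

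A vertex \emph{dominates} $\omega$ if it sends an infinite fan to a ray in~$\omega$. The \emph{degree} of $\omega$ is the supremum of the sizes of the sets of disjoint rays in~$\omega$.

Let $C$ be a region of $G$. Every region of $C$ is a region of $G$. Rays that are inequivalent in $C$ are inequivalent in $G$, so a subset of $C$ that is focused in $G$ is focused in~$C$.

\begin{lemma}[Star-comb lemma~{\cite[8.2.2]{Diestel}}]
If $U$ is an infinite vertex set in a connected graph, then the graph contains a comb with all teeth in $U$ or a subdivided infinite star with all leaves in~$U$.
\end{lemma}

A rooted tree contains $U$ \emph{cofinally} if it contains $U$ and each of its vertices lies below some vertex of~$U$. Any tree containing $U\ne\emptyset$ has such a subtree. A rooted tree $T\subset G$ is \emph{normal} if every $T$-path in $G$ has comparable endvertices, and subsets of normal trees are called \emph{normally spanned}.

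\begin{lemma}[{\cite[Lemmas~2.11 and~2.13]{SC1}}]\label{lem:cofinal}
Let $T\subset G$ be a rooted tree that contains $U$ cofinally. Then $\partial V(T)=\partial U$. If $T$ is normal, then every end in $\partial U$ contains exactly one rooted ray of~$T$.
\end{lemma}

\begin{theorem}[Jung~\cite{Jung}]\label{thm:jung}
A vertex set in a connected graph is normally spanned if and only if it is a countable union of dispersed sets.
\end{theorem}

\begin{theorem}[Kurkofka and Pitz~{\cite[Theorem~3.2]{KP}}]\label{thm:envelope}
Every vertex set $U$ in a connected graph $G$ has an \emph{envelope}: a set $U^*\supseteq U$ with $\partial U^*=\partial U$ such that every component of $G-U^*$ is a region.
\end{theorem}

An \emph{order tree} is a poset with a least element in which the predecessors of each element are well-ordered. A subset of an order tree is \emph{special} if it is a countable union of antichains.

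\begin{theorem}[Baumgartner, Malitz and Reinhardt~\cite{BMR}]\label{thm:BMR}
Under Martin's axiom, every order tree of size less than $2^{\aleph_0}$ without uncountable chains is special.
\end{theorem}

\begin{lemma}\label{lem:extend}
Let $T_1,T_2\subset G$ be trees with a common vertex. If $T_1$ and $T_2-V(T_1)$ are rayless, then some rayless tree in $G$ contains $V(T_2)$.
\end{lemma}
\begin{proof}
Attach each component of $T_2-V(T_1)$ to $T_1$ by one edge of $T_2$.
\end{proof}

\section{Locally faithful graphs}\label{sec:local}

\begin{lemma}\label{lem:necessary}
Every graph with an end-faithful spanning tree is locally faithful.
\end{lemma}
\begin{proof}
Given a focused set $U$, take a subtree of the spanning tree that contains $U$ cofinally. By Lemma~\ref{lem:cofinal} all its rays lie in the same end of the graph, so it has at most one end.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $U$ be contained in a tree $T\subset G$ with at most one end. If every end in $\partial U$ is dominated, then $U$ is contained in a rayless tree in~$G$.
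\end{lemma}
\begin{proof}
We may assume that $T$ contains $U$ cofinally and has a ray $R$. By Lemma~\ref{lem:cofinal} there is an infinite fan $F$ from some vertex to $R$. Every ray in $T$ shares a tail with $R$ and hence meets $F$. Apply Lemma~\ref{lem:extend} to $F$ and~$T$.
\end{proof}

Call an infinite cardinal $\kappa$ \emph{small} if for every family of at most $\kappa$ infinite subsets of $\kappa$ some function $h\colon\kappa\to\N$ is unbounded on each of them. The identity shows that $\aleph_0$ is small. Under Martin's axiom every infinite $\kappa<2^{\aleph_0}$ is small. Indeed, the finite partial functions $\kappa\to\N$ form a ccc poset, and a filter meeting $\kappa$ suitable dense sets yields~$h$. The next lemma extends Komj\'ath's theorem.

\begin{lemma}\label{lem:small}
Let $\kappa$ be small, and let $G$ be a connected graph whose ends all have degree at most $\kappa$. Then every region of $G$ is locally faithful.
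\end{lemma}
\begin{proof}
The hypothesis passes to regions, so it suffices to consider $G$. Let $U\neq\emptyset$ be focused.

Suppose first that no end in $\partial U$ is dominated, and let $T$ be a tree that contains $U$ cofinally. Every level of $T$ is dispersed. For if a comb had its teeth in one level, then its spine would lie in an end in $\partial U$, and the star-comb lemma, applied to the teeth in a subtree of finite height, would yield a vertex dominating this end. By Theorem~\ref{thm:jung} some normal tree contains $U$ cofinally, and by Lemma~\ref{lem:cofinal} it has at most one end.

Now suppose that $\partial U=\{\omega\}$ and that $r$ dominates $\omega$. We shall find a rayless tree $T_1$ that contains $r$ and meets every ray in $\omega$. This suffices: if $T_2$ contains $U\cup\{r\}$ cofinally, then all its rays lie in $\omega$, and Lemma~\ref{lem:extend} applies.

Let $X$ be the vertex set of a maximal family of disjoint rays in $\omega$. Then $|X|\le\kappa$, and every ray in $\omega$ meets $X$. For each vertex $x\ne r$ choose a countable set $\Gamma(x)\ni x,r$ such that, for every finite set $S$, if $G-S$ contains an $x$--$r$ path then so does $G[\Gamma(x)]-S$. To obtain it, close $\{x,r\}$ in countably many steps under adding one such path for each finite subset $S$ of the current set. Next choose a continuous increasing sequence $(V_i)_{i\le\kappa}$ of vertex sets such that
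\begin{itemize}
\item $V_0=\{r\}$ and $X\subset V_\kappa$;
\item each $B_i:=V_{i+1}\setminus V_i$ is countable;
\item $\Gamma(x)\subset V_i$ whenever $x\in V_i\setminus\{r\}$.
\end{itemize}
For $i<\kappa$, finite $Z\subset B_i$ and $x\in B_i\setminus Z$, let $Q(i,Z,x)$ be the component of $G[B_i\setminus Z]$ containing $x$, and let $A(i,Z,x)$ be the set of its neighbours in $V_i$. There are at most $\kappa$ such triples. So there is a function $h\colon\kappa\to\N$ that is unbounded on every infinite set of the form $\{\,j: B_j\cap A(i,Z,x)\neq\emptyset\,\}$.

We grow $T_1$ from $r$ by adding finite paths with labels in $\N$, and we give $r$ the label $\infty$. Write $W$ for the current vertex set of the tree. Call a vertex \emph{alive} if it lies in a component of $G-W$ that contains a ray from $\omega$. We ensure that, before stage $i$, we have $W\subset V_i$ and no vertex of $V_i$ is alive.

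In stage $i$ we run through an enumeration $x_0,x_1,\ldots$ of $B_i$. If $x=x_k$ is alive when its turn comes, we add a path in $B_i$ that contains $x$ and has label $h(i)+k$, as follows. Let $K$ be the component of $G-W$ containing $x$. Put $Z:=W\cap B_i$, which is finite, and $Q:=Q(i,Z,x)$ and $A:=A(i,Z,x)$. Then $Q\subset K$. As $K$ avoids $V_i$, we have $A\subset W$.

We claim that $A$ contains $r$ or is infinite. Otherwise $S:=A\cup Z$ is finite and avoids both $K$ and $r$. Since $r$ dominates a ray in $K$, there is an $x$--$r$ path in $G-S$, and hence one in $G[V_{i+1}]-S$. But the first vertex of this path outside $Q$ lies in $A\cup Z$, a contradiction.

It follows that some $a\in A$ has a label greater than $h(i)+k$. This is clear if $r\in A$. If $A$ meets infinitely many $B_j$, it follows from the choice of $h$. Otherwise $A$ meets infinitely many paths from one stage, and these have distinct labels. Choose a path in $Q$ from $x$ to a neighbour of $a$, and attach it to $a$ by one edge.

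The final tree $T_1$ is rayless, because labels strictly decrease whenever we pass from one path to another away from $r$. No vertex of $X$ remains alive, so $T_1$ meets every ray in~$\omega$.
\end{proof}

\section{Cone decompositions}\label{sec:cones}

\noindent Throughout this section $G$ is a connected graph. The decomposition below differs from that of~\cite{KP} mainly in that its parts contain kernels, which we define first. We prove all the properties that we need.

Let $K$ be a region. A \emph{$K$-link} is a path of length at least two with both endvertices in $N(K)$ and all inner vertices in $K$. The \emph{$K$-type} of a subgraph $F\subset G$ is the set of pairs of vertices joined by a $K$-link in $F$. Only finitely many $K$-types occur, and each is the $K$-type of a finite union of $K$-links. Hence $K$ has a \emph{kernel}: a non-empty finite connected set $Q\subset K$ such that
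\begin{itemize}
\item every vertex of $N(K)$ has a neighbour in $Q$;
\item every $K$-type that occurs is the $K$-type of a union of $K$-links with inner vertices in $Q$.
\end{itemize}

To every connected induced subgraph $D$ we assign a \emph{part} $P_D\subset D$. If $D$ is a region, let $P_D$ be a kernel of $D$. Otherwise take an envelope $U^*$ of $N(D)$ and put $A_D:=U^*\cap D$. The components of $D-A_D$ are components of $G-U^*$. So they are regions, and $A_D\neq\emptyset$. Let $P_D$ consist of $A_D$ and a kernel $Q_K$ of each component $K$ of $D-A_D$.

\begin{lemma}\label{lem:parts}
The part $P_D$ is connected and contains a neighbour of every vertex in $N(D)$. Every component of $D-P_D$ is a region, and $\partial P_D\subset\partial N(D)$.
\end{lemma}
\begin{proof}
This is clear if $D$ is a region. Otherwise, $P_D$ is connected because each $Q_K$ has a neighbour in $A_D$, and paths in $D$ between vertices of $A_D$ can be rerouted through the kernels. A vertex of $N(D)$ with a neighbour in $K$ has one in $Q_K$. A component of $K-Q_K$ has its neighbours in the finite set $N(K)\cup Q_K$. Finally, if $\eta\notin\partial N(D)=\partial U^*$, then some $C(S,\eta)$ lies in a component of $G-U^*$. It thus contains only finitely many vertices of $P_D$, so $\eta\notin\partial P_D$.
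\end{proof}

Define vertex sets $W_\alpha$ recursively, starting from $W_0=\emptyset$ and taking unions at limits. The components of $G-W_\alpha$ are the \emph{cones of level $\alpha$}, and $W_{\alpha+1}$ is the union of $W_\alpha$ and their parts. We call this a \emph{cone decomposition} of $G$. The \emph{children} of a cone $E$ are the components of $E-P_E$.

Any two cones are nested or disjoint, and under reverse inclusion the cones form an order tree $\cT$ with root $G$. We use the following immediate facts without further mention. The part of a cone $H$ meets a cone $E$ if and only if $H\subset E$. Every vertex of $N(E)$ lies in the part of a cone that properly contains~$E$.

Cones of successor level are regions by Lemma~\ref{lem:parts}. Cones of limit level are called \emph{limit cones}. If $D$ has limit level $\lambda$, then
\begin{equation}\label{eq:limit}
N(D)\not\subset W_\beta\quad\text{for all }\beta<\lambda,
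\end{equation}
since otherwise $D$ would be a cone of level $\beta$ and would meet $W_{\beta+1}$. In particular, limit cones are not regions.

\begin{lemma}\label{lem:countable}
Every chain in $\cT$ is countable, and the parts of the cones partition $V(G)$.
\end{lemma}
\begin{proof}
Suppose that $(E_\alpha)_{\alpha<\omega_1}$ is a chain in which $E_\alpha$ has level $\alpha$. For every limit $\lambda<\omega_1$, the finite set $N(E_{\lambda+1})\cap W_\lambda$ lies in some $W_\beta$ with $\beta<\lambda$. By Fodor's lemma, one $\beta$ works for an infinite sequence $\lambda_0<\lambda_1<\cdots$ of limits. Let $\lambda$ be their supremum. Then
\[
N(E_\lambda)\cap W_{\lambda_n}\subset N(E_{\lambda_n+1})\cap W_{\lambda_n}\subset W_\beta
\]
for all $n$, contrary to~\eqref{eq:limit}. So all chains are countable. In particular no cone has level $\omega_1$, which means that $W_{\omega_1}=V(G)$.
\end{proof}

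\begin{lemma}\label{lem:layer}
If $E'\subsetneq E$ are cones, then $E\setminus E'$ is connected and has a neighbour in $P_{E'}$.
\end{lemma}
\begin{proof}
Let $x\in E\setminus E'$, say $x\in P_H$ with $H\subset E$. Then $P_H$ avoids $E'$. If $H\neq E$, then $N(H)$ meets the connected set $E$. So $P_H$ is adjacent to the part of a cone $H'$ with $H\subsetneq H'\subset E$. As $x\in H'$, this part avoids $E'$ too. Levels decrease when we repeat this step, so we reach $P_E$ within $E\setminus E'$ after finitely many steps. The last assertion holds because $N(E')$ meets~$E$.
\end{proof}

A \emph{high-ray} is a non-empty chain $\cC$ of cones which has no smallest member and contains every cone that includes one of its members. Each member of $\cC$ has exactly one child in $\cC$. For $E\in\cC$ we write $E^\circ:=E\setminus\bigcap\cC$. Every sequence $E_0\supsetneq E_1\supsetneq\cdots$ of cones \emph{generates} a high-ray, consisting of the cones that include some $E_n$. By Lemma~\ref{lem:countable} all high-rays arise in this way. The cones properly containing a limit cone $D$ form a high-ray $\cC_D$.

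\begin{lemma}\label{lem:ends}
There is a bijection $\cC\mapsto\omega_\cC$ from the high-rays to the ends of $G$ with the following properties.
\begin{enumerate}
\item If a vertex set meets $E^\circ$ for all $E\in\cC$, then $\omega_\cC$ lies in its closure. In particular, every ray that meets all these sets belongs to $\omega_\cC$.
\item If $D$ is a limit cone, then $\partial P_D\subset\{\omega_{\cC_D}\}$, and every vertex of $N(D)$ dominates $\omega_{\cC_D}$.
\item If $\omega_\cC$ is dominated, then some vertex lies in $N(E)$ for all sufficiently small $E\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_0\supsetneq E_1\supsetneq\cdots$ generate $\cC$. By Lemma~\ref{lem:layer}, the disjoint sets $E_n\setminus E_{n+1}$ are connected and consecutive ones are adjacent. So the sets $E^\circ$ are connected, and some ray has a tail in each of them. Let $\omega_\cC$ be the end of this ray. The sets $E^\circ$ have empty intersection, so for every finite $S$ we have
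\begin{equation}\label{eq:converge}
E^\circ\subset C(S,\omega_\cC)\quad\text{for all sufficiently small }E\in\cC.
\end{equation}
This proves~(i).

For (ii), note that $N(D)$ avoids $\bigcap\cC_D$. For every region $C\in\cC_D$, the set $N(D)\setminus C\subset N(C)$ is finite. By~\eqref{eq:converge}, every $C(S,\omega_{\cC_D})$ therefore contains all but finitely many vertices of $N(D)$. Hence $\partial P_D\subset\partial N(D)\subset\{\omega_{\cC_D}\}$. A vertex $v\in N(D)$ lies in $N(E)$, and so has a neighbour in $P_E\subset E^\circ$, for all sufficiently small $E\in\cC_D$. Thus $\omega_{\cC_D}\in\partial N(v)$, so $v$ dominates this end.

To prove injectivity, let $\cC\neq\cC'$. Passing to a child if necessary, we find a region $C$ in just one of them, say in $\cC$. Then $C$ lies in $\bigcap\cC'$ or avoids a member of $\cC'$. By~\eqref{eq:converge}, $C(N(C),\omega_\cC)=C\neq C(N(C),\omega_{\cC'})$.

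To prove surjectivity, let $R$ be a ray and let $\cC$ be the chain of cones containing a tail of $R$. If $\cC$ has a smallest member $D$, then $R$ meets $P_D$ infinitely often. So $D$ is a limit cone, and $R\in\omega_{\cC_D}$ by~(ii). Otherwise $\cC$ is a high-ray. A tail of $R$ in $\bigcap\cC$ would lie in a limit cone smaller than all members of $\cC$, so there is no such tail. Hence $R\in\omega_\cC$ by~(i).

For (iii), let $u$ dominate $\omega_\cC$. If $u\in\bigcap\cC$, then $u$ lies in a limit cone $D$ with $\cC_D=\cC$, and any vertex of $N(D)$ will do. Otherwise $u\in N(C)$ for every region $C\in\cC$ that avoids $u$, and $u$ itself will do.
\end{proof}

The next lemma is our only use of local faithfulness in the construction of spanning trees, and it is the reason for introducing kernels.

\begin{lemma}\label{lem:fill}
Let $D$ be a limit cone and let $C\supsetneq D$ be a locally faithful region. Then $G[P_D]$ has a rayless spanning forest each of whose components has a neighbour in $N(D)\cap C$.
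\end{lemma}
\begin{proof}
Pick $v\in N(D)\cap C$. By Lemma~\ref{lem:ends}~(ii), the set $P_D\cup\{v\}$ is focused in $G$ and hence in $C$. The rays of an end of $C$ in its closure are dominated by $v$ in $G$, and also in $C$ because $N(C)$ is finite. By Lemma~\ref{lem:cut} there is a rayless tree $T\subset C$ containing $P_D\cup\{v\}$.

For each component $K$ of $D-A_D$, choose a union $L_K$ of $K$-links with inner vertices in $Q_K$ that has the same $K$-type as $T$. Let $H$ be the union of $T[A_D\cup N(D)]$ and all the $L_K$, and put $H':=H-N(D)$. Then $H'\subset G[P_D]$.

The graph $H'$ is rayless. Indeed, a ray in $H'$ has a tail made up of edges of $T[A_D]$ and of $K$-links in the graphs $L_K$, with finitely many links for each $K$. Replace each link by a $K$-link in $T$ with the same endvertices. This gives an infinite walk in $T$ that visits every vertex only finitely often, which is impossible as $T$ is rayless.

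Given $a\in A_D$, follow the $a$--$v$ path in $T$ to its first vertex $w$ outside $D$. Then $w\in N(D)\cap C$. Replacing the $K$-links on this path by links in the $L_K$ shows that the component of $H'$ containing $a$ has $w$ as a neighbour.

Take a spanning tree of each component of $H'$ that meets $A_D$. The remaining vertices of $P_D$ lie in the kernels, so they induce a graph with finite components. As $P_D$ is connected, we can attach a spanning tree of each of these components to our forest by one edge. This creates no ray.
\end{proof}

\section{Graphs with a $\sigma$-rank}\label{sec:rank}

\noindent Let $G$ be a connected graph. The focused subsets of $V(G)$ have \emph{$\sigma$-rank} $0$ in $G$. A set $U$ has \emph{$\sigma$-rank} $\alpha>0$ in $G$ if it has no smaller $\sigma$-rank and one of the following holds:
\begin{enumerate}[label=(R\arabic*)]
\item $U$ is a countable union of sets of $\sigma$-rank less than $\alpha$;
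\item there is a set $X$ of $\sigma$-rank less than $\alpha$ such that $U\cap K$ has $\sigma$-rank less than $\alpha$ for every component $K$ of $G-X$.
\end{enumerate}
We say that $G$ \emph{has a $\sigma$-rank} if $V(G)$ has one.

By induction, passing to a subset does not increase the $\sigma$-rank. A second induction shows that if $U$ has $\sigma$-rank $\alpha$ in $G$ and $C$ is a region, then $U\cap C$ has $\sigma$-rank at most $\alpha$ in $C$. In case (R2) one uses $X\cap C$, noting that every component of $C-X$ lies in a component of $G-X$. So the regions of a graph with a $\sigma$-rank have a $\sigma$-rank too.

\begin{lemma}\label{lem:special}
If $G$ has a $\sigma$-rank, then the order tree $\cT$ of every cone decomposition of $G$ is special.
\end{lemma}
\begin{proof}
We show by induction on the $\sigma$-rank of $U$ that the set $\cT_U$ of cones meeting $U$ is special.

Let $U$ be focused. If $\partial U\neq\emptyset$, let $\cC_0$ be the high-ray of the end in $\partial U$; otherwise let $\cC_0=\emptyset$. As $\cC_0$ is countable, it suffices to treat $\cT':=\cT_U\setminus\cC_0$. For $E\in\cT'$ let $n(E)$ be the number of distinct sets $U\cap H$ with $E\subset H\in\cT'$. This number is finite. Otherwise there are $H_0\supsetneq H_1\supsetneq\cdots$ in $\cT'$ such that $U$ meets every $H_i\setminus H_{i+1}$. They generate a high-ray $\cC\neq\cC_0$, and $\omega_\cC\in\partial U$ by Lemma~\ref{lem:ends}~(i), a contradiction.

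For every non-empty set $Y$, the cones $E\in\cT'$ with $U\cap E=Y$ form a chain, which is countable. So some $m\colon\cT'\to\N$ is injective on each of these chains. Comparable cones with the same value of $n$ have the same intersection with $U$. Hence the fibres of $E\mapsto(n(E),m(E))$ are antichains.

Case (R1) is immediate. In case (R2), every cone in $\cT_U\setminus\cT_X$ lies in a component $K$ of $G-X$ and belongs to $\cT_{U\cap K}$. Cones in distinct components are incomparable, so antichain partitions for the different components combine into one. Thus $\cT_U\setminus\cT_X$ is special, and so is~$\cT_X$.
\end{proof}

We now compare our hypotheses with those of~\cite{BK}. A subgraph $H\subset G$ has \emph{normal rank} $0$ in $G$ if $V(H)$ is normally spanned in $G$. It has normal rank at most $\alpha>0$ if deleting some set that is normally spanned in $G$ leaves only components of normal rank less than $\alpha$. By~\cite[Theorem~3 and Lemma~4.2]{BK}, a connected graph is normally traceable if and only if it has a normal rank in itself, the normal rank in $G$ is monotone under subgraphs, and connected subgraphs of normally traceable graphs are normally traceable.

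For a connected graph $H$ with a root, construct $H^\infty$ in rounds $0,1,2,\ldots$ as follows. Round $0$ adds one copy of $H$. For every vertex $x$ added in round $n$, round $n+1$ adds a new copy $H_x$ of $H$ and an edge from $x$ to its root.

\begin{proposition}\label{prop:compare}
\leavevmode
\begin{enumerate}
\item Every normally traceable graph has a $\sigma$-rank, and all its regions are locally faithful.
\item There is a connected graph with a $\sigma$-rank whose ends all have countable degree, but which is not normally traceable.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $G$ be normally traceable. Its regions have end-faithful spanning trees by~\cite[Theorem~1]{BK}, so Lemma~\ref{lem:necessary} gives the second assertion.

By Theorem~\ref{thm:jung}, normally spanned sets have $\sigma$-rank at most $1$. Let $X$ be normally spanned, possibly empty, and let $K$ be a component of $G-X$. We show by induction on its normal rank that $K$ has a $\sigma$-rank in $G$. If $K$ is not normally spanned, choose a normally spanned $Y\subset K$ such that all components of $K-Y$ have smaller normal rank. These are the components of $G-(X\cup Y)$ that meet $K$, and $X\cup Y$ is normally spanned. So (R2) applies.

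(ii) Let $H$ be the binary tree with tops: for every rooted ray of the infinite binary tree, add a vertex joined to all of that ray. This graph has no normal spanning tree~\cite{DL}. Root $H$ at the root of the binary tree, and let $G:=H^\infty$.

Each copy of $H$ has a $\sigma$-rank in $G$, by (R2) with its countable binary tree as $X$. Inductively, the set of vertices added in round $n$ has a $\sigma$-rank, by (R2) with the earlier rounds as $X$. By (R1), $G$ has a $\sigma$-rank. An end whose rays run through infinitely many copies has degree~$1$. For any other end, all its rays meet the binary tree of one copy, so its degree is countable.

Suppose that $G$ has a normal rank. Write $G_x$ for the subgraph formed by $H_x$ and all the copies descending from it, and choose $x$ so that $G_x$ has least normal rank in $G$. There is a normally spanned set $X$ such that all components of $G_x-X$, if any, have smaller normal rank. So $X$ meets $G_y$ for every $y\in H_x$. A normal tree containing $X$ is connected and must therefore contain all these vertices $y$. By Theorem~\ref{thm:jung}, $H_x$ has a normal spanning tree, a contradiction.
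\end{proof}

\section{End-faithful spanning trees}\label{sec:faithful}

\noindent Theorems~1 and~2 both follow from the next result.

\begin{theorem}\label{thm:master}
Let $G$ be a connected graph whose regions are all locally faithful. If $G$ has a cone decomposition whose order tree is special, then $G$ has an end-faithful spanning tree.
\end{theorem}
\begin{proof}
Choose $c\colon\cT\to\N$ so that distinct comparable cones receive distinct values. Let $B$ be a child of a cone $A$. We say that $B$ \emph{guards} a cone $E\subsetneq B$ if $c(A)<c(H)$ for all cones $H$ with $E\subset H\subset B$. In that case $B$ also guards every cone strictly between $E$ and $B$. Every cone $E$ has only finitely many guards, since their parents have distinct values below $c(E)$. All guards are regions.

We define a spanning tree $T$ part by part. Take a spanning tree of the finite part $P_G$, and choose the root of $T$ in it. If $E$ is a child of $A$, take a spanning tree of the finite part $P_E$ and join it to $P_A$ by one edge $e_E$. Such an edge exists because $N(E)$ meets $P_A$. If $E$ is a limit cone, let $C$ be its smallest guard, or $C:=G$ if it has none. Take the spanning forest of $P_E$ provided by Lemma~\ref{lem:fill}, and join each of its components to $N(E)\cap C$ by one edge. Each of the trees used, other than the first, is attached by a single edge to a part of lower level. So the result $T$ is a spanning tree of~$G$.

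We claim that
\begin{equation}\label{eq:guard}
\text{if $B$ guards $E$, then every path in $T$ from $P_E$ to the root contains $e_B$.}
\end{equation}
We use induction on the level of $E$. By construction, the path leaves $P_E$ for the part of a cone $E'$ with $E\subsetneq E'\subset B$. If $E'=B$, then it next leaves $P_B$ along $e_B$. Otherwise $B$ guards $E'$, and the induction hypothesis applies.

Since the forests inside the parts are rayless, every rooted ray of $T$ runs through the parts of a sequence $E_0\supsetneq E_1\supsetneq\cdots$ of cones. By Lemma~\ref{lem:ends}~(i) it belongs to $\omega_\cC$, where $\cC$ is the high-ray generated by this sequence. As $\cC\mapsto\omega_\cC$ is bijective, it remains to show that every high-ray $\cC$ arises from exactly one rooted ray of~$T$.

Given $A_0\in\cC$, let $A$ minimise $c$ among the members of $\cC$ contained in $A_0$. Then the child of $A$ in $\cC$ guards all smaller members of $\cC$. Hence $\cC$ is generated by a sequence $B_0\supsetneq B_1\supsetneq\cdots$ in which each $B_n$ guards all smaller members of $\cC$. By~\eqref{eq:guard}, the edges $e_{B_0},e_{B_1},\ldots$ lie on a common rooted ray of $T$, and this ray gives rise to $\cC$. Again by~\eqref{eq:guard}, any rooted ray that gives rise to $\cC$ contains all these edges, so it is the same ray.
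\end{proof}

\begin{proof}[Proof of Theorem~1]
Lemma~\ref{lem:necessary} gives (i)$\to$(ii). Assume (ii), and let $C$ be a region of $G$. Then $C$ has a $\sigma$-rank and all its regions are locally faithful. By Lemma~\ref{lem:special} and Theorem~\ref{thm:master}, $C$ has an end-faithful spanning tree. The final assertion is Lemma~\ref{lem:small} with $\kappa=\aleph_0$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
Let $G$ be a connected graph of infinite order $\kappa<2^{\aleph_0}$. Under Martin's axiom $\kappa$ is small, so all regions of $G$ are locally faithful by Lemma~\ref{lem:small}. The order tree of a cone decomposition has size at most $\kappa$, because the parts are disjoint and non-empty. By Lemma~\ref{lem:countable} and Theorem~\ref{thm:BMR} it is special. Now apply Theorem~\ref{thm:master}.
\end{proof}

\section{Rayless spanning trees}\label{sec:rayless}

\noindent In the previous section we attached each part within its guards, so that rays would survive. To destroy all rays we instead attach parts as close to the root as we can. This needs no assumption on the order tree.

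\begin{proof}[Proof of Theorem~3]
A rayless spanning tree contains every focused set. Applying the star-comb lemma in such a tree to the vertex set of a ray of $G$ shows that this ray is dominated.

Conversely, let $G$ be locally faithful with all ends dominated, and fix a cone decomposition. Well-order $V(G)$ so that vertices in parts of lower level come first. For a cone $C$ of successor level, let $o(C)$ be the least vertex of $N(C)$. For a limit cone $D$, let $F_D$ be a forest given by Lemma~\ref{lem:fill} for the region~$G$.

Call a vertex $y$ in the part of a limit cone $D$ \emph{linked} if $D$ has a child $C$ with $y\in N(C)$ and $N(C)\not\subset P_D$. Among these children choose one, $C_y$, for which $o(C_y)$ is least. Note that $o(C_y)\in N(D)$.

We partition $V(G)$ into \emph{pieces} of three kinds, and give every piece except $P_G$ one \emph{parent edge}.
\begin{enumerate}[label=(\alph*)]
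\item The finite part $P_C$ of each non-limit cone $C$ is a piece. If $C\neq G$, its parent edge joins it to $o(C)$.
\item Each linked vertex $y$ forms a piece. Its parent edge joins it to $P_{C_y}$.
\item For a limit cone $D$, each component that remains when the linked vertices are deleted from $F_D$ is a piece. If $F_D$ joins it to a linked vertex, one such edge is its parent edge. Otherwise it is a component of $F_D$, and its parent edge joins it to $N(D)$.
\end{enumerate}
Every piece has a rayless spanning tree. From any piece other than $P_G$, following at most three parent edges leads to a part of lower level. So these trees and the parent edges form a spanning tree $T$ of $G$, which we root in~$P_G$.

Suppose that $T$ contains a rooted ray $R$. It runs through infinitely many pieces, entering each after the first along its parent edge. Call a piece on $R$ a \emph{detour} if the next piece is a linked vertex $y$. The detour is then $P_{C_y}$, and $R$ enters it from $o(C_y)$.

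Ignoring detours, $R$ runs through the parts of cones $E_0\supsetneq E_1\supsetneq\cdots$. It reaches $P_{E_{n+1}}$, directly or by a detour, from a vertex $x_n\in P_{E_n}\cap N(E_{n+1})$. In the part of a limit cone it visits at most one piece of kind (b) and at most one of kind (c), in this order. Hence for $n\ge1$:
\begin{itemize}
\item if $E_n$ is a region, then $x_{n-1}=o(E_n)$;
\item if $E_n$ is a limit cone and $x_n$ is linked, then $x_{n-1}=o(C_{x_n})$.
\end{itemize}

Let $\cC$ be the high-ray generated by the $E_n$. By Lemma~\ref{lem:ends}~(iii) there are a vertex $v$ and an $n\geq1$ such that $v\in N(E)$ for all $E\in\cC$ with $E\subset E_{n-1}$. As $v\in N(E_{n-1})$ and $x_{n-1}\in P_{E_{n-1}}$, we have $v<x_{n-1}$.

If $E_n$ is a region, then $x_{n-1}=o(E_n)\le v$, a contradiction. So $E_n$ is a limit cone. Its child $C$ in $\cC$ contains $E_{n+1}$, so $N(C)$ contains $x_n$ as well as $v\notin P_{E_n}$. Thus $x_n$ is linked, and
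\[
x_{n-1}=o(C_{x_n})\le o(C)\le v,
\]
again a contradiction.
\end{proof}

\section{Graphs without end-faithful spanning trees}\label{sec:counter}

\noindent Our counterexample lives on the order tree of finite-to-one sequences of natural numbers. This is a variant of the classical order trees that embed in the reals but are not special; see~\cite{Baumgartner}. Its edges are defined in the manner of~\cite{DL} and~\cite[Section~4]{KP}.

\begin{proof}[Proof of Theorem~4]
It suffices to find a graph $G$ with all the stated properties except the spanning star. Adding one vertex adjacent to all others changes neither the ends, nor their degrees, nor the existence of a forest with a ray in every end.

\emph{The graph.} The vertices of $G$ are the finite-to-one maps $s\colon\gamma\to\N$ with $\gamma<\omega_1$. There are $2^{\aleph_0}$ of them. Call $\alpha<\gamma$ a \emph{record} of $s$ if $s(\alpha)<s(\beta)$ whenever $\alpha<\beta<\gamma$. Join $s$ to $s{\restriction}\alpha$ for each of its records~$\alpha$.

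Write $\uc{s}$ for the set of extensions of $s$, including $s$. If $t$ properly extends $s$, then the last new position at which $t$ takes its least new value is a record of $t$. So $t$ has a shorter neighbour in $\uc{s}$. Hence $\uc{s}$ is connected, and so is $G$. For $m\in\N$, the neighbourhood of $\uc{s\cat m}$ is $\{s\}\cup S_m(s)$, where
\[
S_m(s):=\{\,s{\restriction}\alpha : \alpha\text{ is a record of $s$ and }s(\alpha)<m\,\}.
\]
This set is finite, since distinct records have distinct values. So $\uc{s\cat m}$ is a region. Call $t\in\uc{s}$ an \emph{$m$-extension} of $s$ if all its new values are at least $m$. In that case $S_m(t)=S_m(s)$.

\emph{The degrees.} Let $\omega$ be an end, and let $X$ be the set of all $s$ such that, for some $m$, the rays of $\omega$ have tails in $\uc{s\cat m}$. Then $X$ is a chain under extension. It is countable, since otherwise its union would be a finite-to-one map $\omega_1\to\N$.

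Adjacent vertices are comparable, so every connected set lies in $\uc{s}$ for its shortest element $s$. If $s$ is the shortest vertex on a ray in $\omega$, then the tail after $s$ therefore lies in some $\uc{s\cat m}$, and so $s\in X$. Thus every ray in $\omega$ meets $X$, and $\omega$ has countable degree.

\emph{The forests.} Suppose that a forest $F\subset G$ contains a ray from every end. We first prove the following.
\begin{quote}
$(*)$ For every vertex $u$ and every $m\in\N$ there is an $m$-extension $a$ of $u$ such that, for every $m$-extension $t$ of $a\cat m$, the forest $F$ contains an $a$--$t$ path inside $\uc{a}$.
\end{quote}
If $(*)$ fails, we find $t_0=u,t_1,t_2,\ldots$ such that $t_{n+1}$ is an $m$-extension of $t_n\cat m$ and $F$ contains no $t_n$--$t_{n+1}$ path inside $\uc{t_n}$. The regions $K_n:=\uc{t_n\cat m}$ are decreasing and have neighbourhoods $\{t_n\}\cup S$, where $S:=S_m(u)$. Their intersection is empty, because a common element would take the value $m$ infinitely often.

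Choose a $t_{n+1}$--$t_{n+2}$ path in each $K_n$. The union of these paths is infinite, connected and locally finite, and has only finitely many vertices outside each $K_n$. So it contains a ray with a tail in every $K_n$. Let $R\subset F$ be an equivalent ray that avoids $S$. Then $R$ has a tail in every $K_n$ too. For all large $n$ it starts outside $K_n$, and its last vertex outside $K_n$ must be $t_n$. But then $t_nRt_{n+1}$ lies inside $\uc{t_n}$, a contradiction. This proves~$(*)$.

We now define vertices $u_m$ and $a_m$ for all $m\in\N$, starting with the empty sequence $u_0$. Given $u_m$, let $a_m$ be provided by $(*)$ for $u_m$ and $m$. If $m\geq1$, then $a_m$ will be an $(m-1)$-extension of $a_{m-1}\cat(m-1)$, so $F$ contains an $a_{m-1}$--$a_m$ path $P_m$. Let $P_0$ be empty. Put $u_{m+1}:=a_m\cat m\cat k$, where $k>m$ is chosen so that $\uc{u_{m+1}}$ avoids the finite path $P_m$.

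Let $t:=\bigcup_m u_m$. For every $m$, all values of $t$ beyond the domain of $a_m\cat m$ are at least $m$. So $t$ is finite-to-one, and it is an $m$-extension of $a_m\cat m$. By $(*)$, the $a_m$--$t$ path in $F$ exists and lies in $\uc{a_m}$.

The union $P:=\bigcup_m P_m$ is a subtree of $F$ that contains every $a_m$ and avoids $\uc{t}$. Let $z\in P$ be the last vertex of the unique $t$--$P$ path in $F$. Then $z$ lies on the $a_m$--$t$ path in $F$ for every $m$. Hence $z\in\bigcap_m\uc{a_m}=\uc{t}$, a contradiction.
\end{proof}

Our last example shows that in Theorem~1 it is not enough for $G$ alone to be locally faithful.

\begin{example}
Let $H$ be the graph of Seymour and Thomas~\cite{ST}, with any root. Obtain $G$ from $H^\infty$ by adding a vertex $v$ adjacent to all others. Then $G$ has a spanning star, so it is locally faithful. The copies of $H$ are focused, so $G$ has a $\sigma$-rank by the argument for Proposition~\ref{prop:compare}~(ii), with $v$ added to the sets~$X$.

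Suppose that $T$ is an end-faithful spanning tree of $G$. As $H$ is one-ended and all its spanning trees contain double rays, $T$ induces a disconnected forest on each copy of $H$. In the first copy choose a vertex $x$ that this forest does not join to the root of the copy. Move to $H_x$ and repeat. The copies visited determine an end of $G$ that contains no ray of $T$, a contradiction.
\end{example}

\section*{Outlook}

\noindent B\"urger and Kurkofka~\cite{BK} asked for a generalised normal rank that characterises the graphs with an end-faithful spanning tree. They also asked for one that characterises, among the graphs with all ends dominated, those with a rayless spanning tree. Theorem~3 reduces the second question to focused sets. Theorem~4 shows that no single rank can answer both questions, since its graph has a rayless spanning tree but no end-faithful one.

We have not characterised all graphs with an end-faithful spanning tree. There are now two independent obstructions: the failure of local faithfulness, and the one exhibited in Theorem~4. This suggests the following problems.

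\begin{problem}
Does a locally faithful graph have an end-faithful spanning tree whenever it contains a forest that has exactly one end in each end of the graph?
\end{problem}

\begin{problem}
Which connected graphs with all ends of countable degree have an end-faithful spanning tree?
\end{problem}

\end{document}
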